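\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Brauer--Manin obstructions on curves of fixed genus]{The primes needed for Brauer--Manin obstructions on curves of fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every genus $g\geq 2$, no finite set of primes captures the Brauer--Manin obstruction on curves over number fields. For every integer $d\geq 1$, we construct a hyperelliptic curve of genus $g$, over a number field depending on $g$ and $d$, which has a Brauer--Manin obstruction to the Hasse principle but no $d$-primary one. Over $\Q$, we give infinitely many bielliptic curves of genus $2$ which are obstructed by one class of order $3$, and which survive all $2$-power descents. The results are unconditional.
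\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective curve of genus $g\geq 2$ over a number field $k$, and let $d$ be a positive integer. Write $\Br(X)[d^\infty]$ for the group of Brauer classes killed by a power of $d$. The subject of this article is the existence of curves with the following two properties:
\begin{enumerate}[label=(\roman*)]
\item\label{it:obstructed} $X(\A_k)^{\Br(X)}=\emptyset$;
\item\label{it:unobstructed} $X(\A_k)^{\Br(X)[d^\infty]}\neq\emptyset$.
\end{enumerate}
Such a curve has points everywhere locally and no rational point, and the Brauer group explains this, but only with the help of a prime that does not divide $d$. Following Creutz and Viray \cite{CV}, one says that $d$ \emph{captures} the Brauer--Manin obstruction on a class of varieties if no member of the class satisfies both \ref{it:obstructed} and \ref{it:unobstructed}.

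Property \ref{it:obstructed} is expected to hold whenever $X(k)$ is empty. This was suggested by Scharaschkin \cite{Sch} and Skorobogatov \cite{Sko}, and is supported by a heuristic of Poonen \cite{Poo} and by the computations of Bruin and Stoll in genus $2$ \cite{BS08}. Stoll \cite{Sto} proved it when the Jacobian has a non-zero quotient with finite Mordell--Weil and Tate--Shafarevich groups. He also showed that the Brauer group of a curve carries the same information as descent along its abelian \'etale coverings. Asking which $d$ captures the obstruction therefore amounts to asking at which primes one has to descend in order to prove that $X(k)=\emptyset$.

For several classes of varieties, the geometry gives the answer. The prime $3$ suffices for cubic surfaces, by work of Swinnerton-Dyer \cite{SD}. Creutz and Viray asked when the degree of a projective variety captures the obstruction. They proved that it does for Kummer varieties and for torsors under abelian varieties, and so for curves of genus $1$ \cite{CV}. On the other hand, classes of order $3$ can obstruct the Hasse principle on K3 surfaces of degree $2$ \cite{CN,BVA}.

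For curves of higher genus, the problem was taken up by Creutz, Viray and Voloch \cite{CVV}. They observed that Poonen's heuristic also predicts obstructions from proper parts of the Brauer group. They then showed that this prediction can fail, by finding a curve that has a Brauer--Manin obstruction, but none of odd order. Their example rules out odd values of $d$. It says nothing about the natural candidates, which are even: the canonical degree $2g-2$ and, for hyperelliptic curves, the prime $2$, at which descent is carried out in practice \cite{BS09}. To our knowledge, it has remained open whether these integers, or any integer depending only on $g$, capture the obstruction.

We show that the answer is negative in every genus.

\begin{thm}\label{thm:main}
For every $g\geq 2$ and every $d\geq 1$, there exist a number field $k$ and a hyperelliptic curve $X/k$ of genus $g$ which satisfies \ref{it:obstructed} and \ref{it:unobstructed}.
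\end{thm}

In the first case, where $g=2$ and $d=2g-2=2$, we can take $k=\Q$ and write down equations.

\begin{thm}\label{thm:Q}
There are infinitely many primes $\ell$ for which the genus $2$ curve
\begin{equation*}
X_\ell\colon y^2=29^2\,\ell\, x^6+2
\end{equation*}
has a class $\alpha\in\Br(X_\ell)$ of order $3$ with $X_\ell(\A_\Q)^{\alpha}=\emptyset$, while $X_\ell(\A_\Q)^{\Br(X_\ell)[2^\infty]}\neq\emptyset$.
\end{thm}

\begin{cor}\label{cor:Q}
No prime power captures the Brauer--Manin obstruction on genus $2$ curves over $\Q$.
\end{cor}

The difficulty with \ref{it:unobstructed} is that one adelic point has to survive infinitely many descents. The idea behind the example of \cite{CVV} is to choose all the local points from a finite set of algebraic points whose differences are torsion of order prime to $d$. This set must have a point over every completion of $k$ and no point over $k$, which forces it to have at least five elements. Weierstrass points provide such sets when $d$ is odd, but there is no comparable supply for arbitrary $d$ in fixed genus.

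We also use torsion points, but only at some of the places. At the others, we arrange that the $d$-primary part of the group of points on the reduced Jacobian has bounded order, and the Weil bound then provides the local points (Section \ref{sec:adelic}). As a result, a single pair of conjugate points is enough. For Theorem \ref{thm:main} the bound comes from a quadratic twist (Section \ref{sec:hyper}), and for Theorem \ref{thm:Q} from complex multiplication (Section \ref{sec:Q}). In both theorems we prove \ref{it:obstructed} by evaluating explicit cyclic algebras, so we need no information about Mordell--Weil or Tate--Shafarevich groups.

\begin{rmk}
The curves of Theorems \ref{thm:main} and \ref{thm:Q} have a rational divisor of degree $1$, and hence projective embeddings of every degree at least $2g+1$. Thus the question of Creutz and Viray has a negative answer for curves of genus $g$ and degree $d$ whenever $g\geq 2$ and $d\geq 2g+1$.
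\end{rmk}

\begin{rmk}
The field in Theorem \ref{thm:main} depends on $d$. We do not know whether, over a fixed number field, some integer captures the obstruction on all curves of genus $g$. Our construction needs a non-zero torsion point of order prime to $d$ on a Jacobian over a quadratic extension of $k$. Uniform boundedness of torsion would therefore prevent it from working for all $d$ over one field.
\end{rmk}

\subsection{Notation}
Curves are smooth, projective and geometrically integral. A \emph{base class} on a curve is a Galois-invariant class of degree $1$ in its geometric Picard group. We write $\iota$ for the hyperelliptic involution, which acts on the Jacobian as $-1$. For a finite place $v$ of a number field, $\F_v$ is the residue field and $\ord_v$ is the valuation with value group $\Z$. The $d$-primary part of a finite abelian group is the subgroup of elements killed by a power of $d$.

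\section{Adelic points orthogonal to the $d$-primary Brauer group}\label{sec:adelic}
For a subset $B\subseteq\Br(X)$, the set $X(\A_k)^B$ consists of the adelic points $(P_v)_v$ such that
\begin{equation*}
\sum_v \inv_v\alpha(P_v)=0\qquad\text{for all }\alpha\in B.
\end{equation*}
In this section we give a criterion for this set to be non-empty when $B=\Br(X)[d^\infty]$.

We begin over a finite field. The next statement is part of Lang's unramified class field theory; see \cite[Chapter VI]{SerAG}. The torsor in it is the pullback of the isogeny $\Frob-1$ of the Jacobian along $P\mapsto [P]-\theta$.

\begin{prop}\label{prop:lang}
Let $Y$ be a curve of genus $g\geq 1$ over a finite field $\F$, let $\theta$ be a base class on $Y$, and let $A=\Jac(Y)(\F)$. There is a geometrically connected \'etale $A$-torsor $Y'\to Y$ such that, for every $P\in Y(\F)$, Frobenius acts on the fibre over $P$ as translation by $[P]-\theta$.
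\end{prop}

\begin{lemma}\label{lemma:weil}
In the setting of Proposition \ref{prop:lang}, suppose that the $d$-primary part of $A$ has order at most $B$, and that $\#\F\geq 4(B(g-1)+1)^2$. Then there is $P\in Y(\F)$ such that $[P]-\theta$ has order prime to $d$.
\end{lemma}
\begin{proof}
Let $A'\subseteq A$ be the subgroup of elements of order prime to $d$. The curve $Y'/A'$ is an \'etale covering of $Y$ of degree at most $B$, so its genus $g'$ is at most $B(g-1)+1$. Since $\#\F\geq 4g'^2$, it has an $\F$-point, by the Weil bound. If $P$ is the image of this point in $Y$, then $[P]-\theta\in A'$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X/k$ be a curve of genus $g\geq 1$, with Jacobian $J$ and base class $\theta$. Suppose that every place $v$ of $k$ satisfies at least one of the following.
\begin{enumerate}[label=(\alph*)]
\item\label{it:torsion} There is $P\in X(k_v)$ such that $[P]-\theta$ has finite order prime to $d$.
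\item\label{it:small} The place $v$ is finite, prime to $d$ and of good reduction for $X$, and the order $B_v$ of the $d$-primary part of $J(\F_v)$ satisfies $\#\F_v\geq 4(B_v(g-1)+1)^2$.
\end{enumerate}
Then $X(\A_k)^{\Br(X)[d^\infty]}\neq\emptyset$.
\end{thm}

\begin{proof}
We first choose points $P_v\in X(k_v)$ such that
\begin{equation}\label{eq:divisible}
[P_v]-\theta\in N J(k_v)\qquad\text{for every power $N$ of $d$.}
\end{equation}
In case \ref{it:torsion}, the given point has this property. In case \ref{it:small}, apply Lemma \ref{lemma:weil} to the reduction of $(X,\theta)$, and lift the resulting point to $P_v\in X(k_v)$ by Hensel's lemma. For some integer $a$ prime to $d$, the point $a([P_v]-\theta)$ lies in the kernel of reduction. This kernel is $d$-divisible, because $v\nmid d$. Writing $1$ as an integral linear combination of $a$ and $N$ gives \eqref{eq:divisible}.

In particular, $X$ has points everywhere locally. The obstruction to representing $\theta$ by a $k$-rational divisor is an element of $\Br(k)$ that vanishes over every field over which $X$ has a point. It is therefore zero, and $\theta$ is the class of a $k$-rational divisor $\Theta$. For the same reason, every point of $J(k_v)$ is the class of a $k_v$-rational divisor.

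Let $\alpha\in\Br(X)$ be killed by a power $N$ of $d$. Evaluation of $\alpha$ extends to a homomorphism from the divisors on $X_{k_v}$ to $\Br(k_v)$, and this homomorphism vanishes on principal divisors \cite{Lic}. By \eqref{eq:divisible}, the divisor $P_v-\Theta$ is linearly equivalent to $N$ times a $k_v$-rational divisor. Hence $\alpha(P_v)$ is the image of $\alpha(\Theta)\in\Br(k)$, and
\begin{equation*}
\sum_v\inv_v\alpha(P_v)=\sum_v\inv_v\alpha(\Theta)=0
\end{equation*}
by global reciprocity.
\end{proof}

\begin{rmk}
In terms of descent, \eqref{eq:divisible} says that the pullback to $X$ of multiplication by $N$ on $J$ has points everywhere locally, for every power $N$ of $d$.
\end{rmk}

To produce obstructions we will use cyclic algebras, and we recall here how to evaluate them (see \cite[Chapter XIV]{SerLF}). Let $L/k$ be a finite extension and let $V$ be a place of $L$. A character $\chi\colon\Gal(\overline{L_V}/L_V)\to\Q/\Z$ killed by $m$ and an element $b\in L_V^\times$ define a class $(\chi,b)\in\Br(L_V)$. It is zero if $b$ is an $m$-th power, and
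\begin{equation}\label{eq:unramified}
\inv_V(\chi,b)=\ord_V(b)\,\chi(\Frob_V)\qquad\text{if $V$ is finite and $\chi$ is unramified.}
\end{equation}
For $\beta\in\Br(X_L)$ and $P\in X(k_v)$, the corestriction of $\beta$ satisfies
\begin{equation}\label{eq:cor}
\inv_v(\Cor_{L/k}\beta)(P)=\sum_{V\mid v}\inv_V\beta(P).
\end{equation}

\section{Hyperelliptic curves of arbitrary genus}\label{sec:hyper}
We now prove Theorem \ref{thm:main}, in three steps. In \S\ref{subsec:step1} we construct a hyperelliptic curve $C$ on which the difference of the two points at infinity is torsion of order prime to $d$. In \S\ref{subsec:step2} we define $X$ as a quadratic twist of $C$ and prove \ref{it:unobstructed}. In \S\ref{subsec:step3} we prove \ref{it:obstructed}.

\subsection{Preliminaries}
Fix $g\geq 2$. Replacing $d$ by a multiple only strengthens the theorem, so we assume throughout this section that
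\begin{equation*}
12\mid d.
\end{equation*}
Call a permutation of a set with $2g+2$ elements \emph{admissible} if it has exactly two orbits, of lengths $3$ and $2g-1$. An admissible permutation has odd order and no fixed point, and its square is again admissible.

\begin{lemma}\label{lemma:odd}
Let $\gamma$ be an automorphism of odd order of an abelian group. Then every element fixed by $-\gamma$ is killed by $2$.
\end{lemma}
\begin{proof}
If $\gamma$ has order $a$, then $(-\gamma)^a=-1$.
\end{proof}

\begin{lemma}\label{lemma:admissible}
Let $Y$ be a hyperelliptic curve of genus $g$ over a finite field $\F$ of odd characteristic. If Frobenius permutes the Weierstrass points of $Y$ admissibly, then $\Jac(Y)(\F)$ has odd order.
\end{lemma}
\begin{proof}
The group $\Jac(Y)[2]$ is the group of sets of Weierstrass points of even cardinality, modulo taking complements. If a permutation of odd order preserves a pair of complementary sets, then it preserves each of them. The only sets of even cardinality preserved by an admissible permutation are the empty set and the full set.
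\end{proof}

\subsection{Step 1: A curve with a torsion point of order prime to $d$}\label{subsec:step1}
If $f$ is a monic separable polynomial of degree $2g+2$, the curve $y^2=f(x)$ has two rational points $\infty^{\pm}$, at which $y/x^{g+1}$ takes the values $\pm1$. We use the classical observation, due to Abel, that $n[\infty^+-\infty^-]=0$ for an integer $n\geq 1$ if and only if
\begin{equation}\label{eq:pell}
U^2-V^2f=c
\end{equation}
for a non-zero constant $c$ and monic polynomials $U,V$ of degrees $n$ and $n-g-1$. The corresponding function with divisor $n(\infty^--\infty^+)$ is $U+Vy$. This holds over any field of characteristic different from $2$.

We will solve \eqref{eq:pell} over a finite field and then lift the solution.

\begin{lemma}\label{lemma:lift}
Let $(\bar U,\bar V,\bar f,\bar c)$ be a solution of \eqref{eq:pell} as above, over a finite field $\F$ whose characteristic does not divide $2n$. Then it is the reduction of a solution $(U,V,f,c)$, with $U,V,f$ monic of the same degrees, over a number field with a place of residue field $\F$.
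\end{lemma}
\begin{proof}
Let $R$ be the local ring of a place of a number field with residue field $\F$, and let $c\in R^\times$ lift $\bar c$. The formula
\begin{equation*}
\Phi(U,V,f)=U^2-V^2f-c
\end{equation*}
defines a morphism of affine spaces over $R$, from the triples of monic polynomials of degrees $n$, $n-g-1$, $2g+2$ to the polynomials of degree less than $2n$. Its differential at $(\bar U,\bar V,\bar f)$ is
\begin{equation*}
(U_1,V_1,f_1)\longmapsto 2\bar UU_1-\bar V(2\bar fV_1+\bar Vf_1),
\end{equation*}
where $U_1,V_1,f_1$ have degrees less than those of $\bar U,\bar V,\bar f$. We claim that it is surjective.

Let $W=\bar V\cdot\gcd(\bar V,\bar f)$. As $V_1$ and $f_1$ vary, $2\bar fV_1+\bar Vf_1$ runs through all the multiples of $\gcd(\bar V,\bar f)$ of degree less than $\deg\bar V+\deg\bar f$. So the image contains every multiple of $W$ of degree less than $2n$. By \eqref{eq:pell}, the polynomial $\bar U$ is coprime to $W$. Differentiating \eqref{eq:pell} gives
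\begin{equation*}
2\bar U\bar U'=\bar V(2\bar V'\bar f+\bar V\bar f'),
\end{equation*}
so $W$ divides $\bar U'$. The latter is non-zero, since the characteristic does not divide $n$, and hence $\deg W<n$. It follows that the polynomials $2\bar UU_1$ represent every residue class modulo $W$, which proves the claim.

Thus $\Phi^{-1}(0)$ is smooth over $R$ at $(\bar U,\bar V,\bar f)$, and this point lifts to the henselisation of $R$. The coordinates of the lift generate a number field with the required place.
\end{proof}

\begin{prop}\label{prop:C}
There exist a number field $k_1$ and a monic separable $f\in k_1[x]$ of degree $2g+2$ such that the curve $C\colon y^2=f(x)$ and its Jacobian $J_C$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:C_torsion} The class $[\infty^+-\infty^-]$ is killed by an integer $n\geq 1$ prime to $d$.
\item\label{it:C_galois} Let $K$ be the field generated over $k_1$ by $J_C[d]$ and the roots of $f$. Then $\Gal(K/k_1)$ is cyclic of odd order, and it has a generator $\gamma$ which permutes the roots of $f$ admissibly.
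\end{enumerate}
\end{prop}
\begin{proof}
Let $h\in\F_3[x]$ be a product of two distinct monic irreducible polynomials of degrees $3$ and $2g-1$, and consider the curve $y^2=h(x)$. Let $\F$ be the extension of $\F_3$ of degree $2^s$. For $s$ large, we have $\#\F\geq 4g^2$, and the Frobenius of $\F$ acts with odd order on the geometric $d$-torsion points of the Jacobian. It permutes the Weierstrass points admissibly.

Let $Y$ be the non-trivial quadratic twist of this curve over $\F$, and let $n=\#\Jac(Y)(\F)$. Twisting changes the sign of Frobenius on the Jacobian. So no odd prime factor of $d$ divides $n$, by Lemma \ref{lemma:odd}, and $n$ is odd, by Lemma \ref{lemma:admissible}. Thus $n$ is prime to $d$, and in particular to $3$.

By the Weil bound $Y$ has an $\F$-point, which cannot be a Weierstrass point. After moving it to infinity, we get an equation $y^2=\bar f(x)$ for $Y$, with $\bar f$ monic of degree $2g+2$. Since $n$ kills $[\infty^+-\infty^-]$, we obtain a solution of \eqref{eq:pell} over $\F$. Lemma \ref{lemma:lift} lifts it to a number field $k'$, and the lift $f$ is separable and satisfies \ref{it:C_torsion}.

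A Frobenius element of $\Gal(\overline{k'}/k')$, at the place given by the lemma, permutes the roots of $f$ admissibly. Raising it to a large power of $2$ gives an element $\gamma$ which is still admissible and which has odd order on $J_C[d]$. Let $K$ be the field generated over $k'$ by $J_C[d]$ and the roots of $f$, and take for $k_1$ the fixed field of $\gamma$ in $K$.
\end{proof}

We keep the notation of Proposition \ref{prop:C}. Since $4\mid d$, the Weil pairing shows that $K$ contains $\sqrt{-1}$. So does $k_1$, because $[K:k_1]$ is odd. Hence all the number fields in the rest of this section are totally imaginary.

As $n$ is odd, we can define a base class on $C$ by
\begin{equation*}
\theta=[\infty^+]-\tfrac{n+1}{2}\,[\infty^+-\infty^-].
\end{equation*}
It satisfies
\begin{equation}\label{eq:theta}
n([\infty^+]-\theta)=0\qquad\text{and}\qquad \iota\theta-\theta=n[\infty^+-\infty^-]=0.
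\end{equation}

\subsection{Step 2: The twist}\label{subsec:step2}
We first single out the place at which the obstruction will appear. By the Chebotarev density theorem, there is a finite place $w\nmid 2$ of $k_1$, unramified in $K$ and with Frobenius $\gamma$, at which $f$ is integral and has separable reduction. Let $\bar C$ be the reduction of $C$ at $w$, and put
\begin{equation*}
A=\Jac(\bar C)(\F_w),\qquad m=\#A.
\end{equation*}
By Lemma \ref{lemma:admissible}, the integer $m$ is odd. We also write $\theta$ for the reduction of $\theta$. Then
\begin{equation}\label{eq:nonzero}
[\iota P]-\theta=-([P]-\theta)\neq 0\qquad\text{for all }P\in\bar C(\F_w).
\end{equation}
Indeed, the equality follows from $\iota\theta=\theta$. If both sides were zero, then $P$ would equal $\iota P$, but $\bar C$ has no $\F_w$-rational Weierstrass point.

Proposition \ref{prop:lang} gives an $A$-torsor over $\bar C$. A proper scheme over a henselian local ring has the same finite \'etale coverings as its special fibre \cite[Tag 0A48]{Stacks}. So this torsor lifts to the smooth model of $C$ over the henselisation of the local ring at $w$. The lift is defined over a finite extension $k_0$ of $k_1$. The field $k_0$ comes with a place that has the same residue field, and we call this place $w$ again. We have obtained a class
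\begin{equation*}
\tau\in H^1(C_{k_0},A)
\end{equation*}
which extends to the smooth model of $C$ at $w$ and reduces there to the torsor of Proposition \ref{prop:lang}.

Choose a finite set $S$ of finite places of $k_0$ such that
\begin{itemize}
\item $S$ contains $w$ and the places dividing $d$;
\item $S$ contains the places $v$ with $\#\F_v<4(2^{2g}(g-1)+1)^2$;
\item outside $S$, the polynomial $f$ is integral with separable reduction, and $\tau$ extends to the corresponding smooth proper model of $C$.
\end{itemize}

\begin{lemma}\label{lemma:fields}
There exist quadratic extensions $k/k_0$ and $L/k$, and an element $b\in L^\times$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:L_split} The extension $L/k$ is everywhere unramified, and it is split at every place above $S$.
\item\label{it:L_w} The field $k$ has exactly one place $w'$ above $w$, and its residue field is $\F_w$. The valuations of $b$ at the two places of $L$ above $w'$ are $2$ and $-2$.
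\item\label{it:L_b} The element $b$ is a unit at the finite places of $L$ not above $w$, and it is a local $m$-th power at the places above $S\setminus\{w\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in k_0$, let $G_t(T)=T^2-tT+1$. By the Chinese remainder theorem, we can choose $t$ so that
\begin{itemize}
\item $\ord_w(t)=-1$, and $t$ is integral at all other finite places;
\item for $v\in S\setminus\{w\}$, the polynomial $G_t$ has two distinct roots in $k_{0,v}$, and both are $m$-th powers;
\item $G_t$ is irreducible modulo some place outside $S$.
\end{itemize}
For the second condition, it is enough to take $t$ close to $u^m+u^{-m}$, where $u$ is a unit of $k_{0,v}$ that is not a root of unity.

Let $b$ be a root of $G_t$ and let $L_0=k_0(b)$, a quadratic extension of $k_0$. The element $b$ is a unit away from $w$. The Newton polygon of $G_t$ shows that $w$ splits in $L_0$ and that $b$ has valuations $1$ and $-1$ above it. The other places of $S$ split in $L_0$ by construction.

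Choose $\delta\in k_0^\times$ with odd valuation at $w$ and at each place that ramifies in $L_0$, and set
\begin{equation*}
k=k_0(\sqrt{\delta}),\qquad L=k(b).
\end{equation*}
Since $w$ ramifies in $k$ and splits in $L_0$, the extension $L/k$ is quadratic, and \ref{it:L_w} holds. The places that ramify in $L_0$ lie outside $S$, so they have odd residue characteristic. They also ramify in $k$, so $L/k$ is unramified above them, by Abhyankar's lemma. The remaining assertions are inherited from $L_0/k_0$.
\end{proof}

Let $X/k$ be the quadratic twist of $C$ by $L/k$, and let $J$ be its Jacobian. There is an isomorphism $\varphi\colon X_L\to C_L$ whose conjugate under $\Gal(L/k)$ is $\iota\circ\varphi$. Since $\iota\theta=\theta$, the class $\varphi^*\theta$ is a base class on $X$.

\begin{prop}\label{prop:unobstructed}
The set $X(\A_k)^{\Br(X)[d^\infty]}$ is not empty.
\end{prop}
\begin{proof}
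We check the hypothesis of Theorem \ref{thm:criterion} for the base class $\varphi^*\theta$. Suppose that $v$ splits in $L$, as every archimedean place does. Then $\varphi^{-1}(\infty^+)$ gives a point of $X(k_v)$, and condition \ref{it:torsion} holds by \eqref{eq:theta}.

Suppose that $v$ does not split. By Lemma \ref{lemma:fields}\thinspace\ref{it:L_split}, it is inert in $L$ and does not lie above $S$. So $v\nmid d$, and $X$ has good reduction at $v$, being an unramified twist of $C$. Frobenius at $v$ acts on $J_C[d]$ by an automorphism $\gamma_v$ of odd order, by Proposition \ref{prop:C}\thinspace\ref{it:C_galois}, and it acts on $J[d]$ by $-\gamma_v$. By Lemma \ref{lemma:odd}, the group $J(\F_v)[d]$ is killed by $2$. Since $4\mid d$, the whole $d$-primary part of $J(\F_v)$ is then killed by $2$, and its order is at most $2^{2g}$. Condition \ref{it:small} follows from the choice of $S$.
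\end{proof}

\subsection{Step 3: The obstruction}\label{subsec:step3}
For a homomorphism $\chi\colon A\to\Q/\Z$, the cup product of $\chi(\tau)$ with $b$ is a class $(\chi(\tau),b)\in\Br(C_L)$ killed by $m$. Define
\begin{equation*}
\alpha_\chi=\Cor_{L/k}\,\varphi^*(\chi(\tau),b)\in\Br(X).
\end{equation*}

\begin{prop}\label{prop:obstructed}
No adelic point of $X$ is orthogonal to all the classes $\alpha_\chi$.
\end{prop}
\begin{proof}
Let $(P_v)_v\in X(\A_k)$. For a place $V$ of $L$ above $v$, let $Q_V=\varphi(P_v)\in C(L_V)$. The fibre of $\tau$ at $Q_V$ is a homomorphism $\tau(Q_V)\colon\Gal(\overline{L_V}/L_V)\to A$. By \eqref{eq:cor},
\begin{equation}\label{eq:sum}
\sum_v\inv_v\alpha_\chi(P_v)=\sum_V\inv_V\bigl(\chi\circ\tau(Q_V),b\bigr).
\end{equation}
We distinguish four kinds of places, using Lemma \ref{lemma:fields}.
\begin{enumerate}
\item If $V$ is archimedean, then it is complex and its term is zero.
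\item If $V$ is finite and not above $S$, then $\tau(Q_V)$ is unramified, because $\tau$ extends to a proper model. Since $b$ is a unit at $V$, the term is zero by \eqref{eq:unramified}.
\item If $V$ lies above $S\setminus\{w\}$, then $b$ is an $m$-th power in $L_V$ and the term is zero.
\item There remain the two places $V_\pm$ above $w'$, labelled so that $\ord_{V_\pm}(b)=\pm2$. Both completions equal $k_{w'}$, and under this identification $Q_{V_-}=\iota Q_{V_+}$. Let $\bar Q\in\bar C(\F_w)$ be the reduction of $Q_{V_+}$, and put $z=[\bar Q]-\theta\in A$. By Proposition \ref{prop:lang} and \eqref{eq:nonzero}, the homomorphism $\tau(Q_{V_\pm})$ is unramified and sends Frobenius to $\pm z$. By \eqref{eq:unramified}, each of the two terms is $2\chi(z)$.
\end{enumerate}
The sum \eqref{eq:sum} is therefore $\chi(4z)$. By \eqref{eq:nonzero} we have $z\neq0$, and $4z\neq 0$ because $A$ has odd order. So the sum is non-zero for some $\chi$.
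\end{proof}

Propositions \ref{prop:unobstructed} and \ref{prop:obstructed} prove Theorem \ref{thm:main}.

\begin{rmk}
Step 3 can be read as a Mordell--Weil sieve at the single place $w'$ (compare \cite[\S 4.4]{BP}, where one prime is used to show that certain bielliptic curves have no rational points). Here the Mordell--Weil group is never computed. Reciprocity applied to $b$ forces $z=0$ for any rational point, and \eqref{eq:nonzero} excludes this.
\end{rmk}

\section{Genus 2 bielliptic curves over $\Q$}\label{sec:Q}
The argument of \S\ref{subsec:step2} needs a totally imaginary field. Over $\Q$, we bound the $2$-primary parts by using elliptic quotients with complex multiplication by $\Z[\zeta_3]$, in which $2$ is inert.

\subsection{The curves}\label{subsec:curves}
Let $F=\Q(\sqrt2)$. This field has class number $1$, and its units are generated by $-1$ and $\varepsilon=1+\sqrt2$. The prime $29$ is inert in $F$, so $(\Z[\sqrt2]/29)^\times$ is cyclic of order $840$. Let $\psi_0$ be a character of order $3$ of this group, with values in $\Q/\Z$. It is trivial on $\F_{29}^\times$, which has order $28$. Since
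\begin{equation*}
\varepsilon^5=41+29\sqrt2,
\end{equation*}
it is trivial on all the units. Hence $\psi((a))=\psi_0(a)$ defines a ray class character of $F$ of order $3$ and conductor $29$. We regard $\psi$ as a Galois character. The norm of $a$ is rational, so
\begin{equation}\label{eq:anti}
\psi(\bar{\mathfrak a})=-\psi(\mathfrak a)
\end{equation}
for every ideal $\mathfrak a$ prime to $29$, where the bar denotes conjugation. The cubic extension $M/F$ cut out by $\psi$ is therefore Galois over $\Q$, with group $S_3$.

Let $N_0$ be $8$ times the product of the odd primes less than $3\cdot10^5$. We consider the primes $\ell$ such that
\begin{equation}\label{eq:ell}
\ell\equiv1\pmod{N_0}\qquad\text{and}\qquad\psi(\mathfrak l)\neq0\ \text{ for the primes $\mathfrak l$ of $F$ above $\ell$.}
\end{equation}
We have $M\cap\Q(\zeta_{N_0})=F$, and the elements of order $3$ of $\Gal(M/\Q)$ fix $F$. So there are infinitely many such $\ell$, by the Chebotarev density theorem. Fix one, put $a=29^2\ell$, and let
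\begin{equation*}
X=X_\ell\colon y^2=ax^6+2.
\end{equation*}
The maps $(x,y)\mapsto(x^2,y)$ and $(x,y)\mapsto(x^{-2},yx^{-3})$ induce an isogeny from the Jacobian $J$ of $X$ to the product of the elliptic curves
\begin{equation*}
E_1\colon y^2=ax^3+2\qquad\text{and}\qquad E_2\colon y^2=2x^3+a,
\end{equation*}
both of which have $j$-invariant $0$.

\subsection{Absence of a 2-primary obstruction}

\begin{lemma}\label{lemma:packet}
Let $Z$ consist of the points $(0,\pm\sqrt2)$ and the two points at infinity of $X$. There is a base class $\theta$ on $X$ such that $3([Q]-\theta)=0$ for all $Q\in Z$.
\end{lemma}
\begin{proof}
The map $(x,y)\mapsto(x^3,y)$ from $X$ to the conic $y^2=au^2+2$ has degree $3$ and is totally ramified at the points of $Z$. So the class $D=3[Q]$ is the same for all $Q\in Z$, and it is Galois-invariant. Let $\theta=D-K_X$, where $K_X$ is the canonical class. Since $K_X=[Q+\iota Q]$, we have $[Q]-\theta=[\iota Q]-[Q]$. This is killed by $3$, because $\iota Q\in Z$.
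\end{proof}

\begin{lemma}\label{lemma:cm}
Let $p\nmid 6a$ be a prime with $p\equiv\pm3\pmod 8$. Then the $2$-primary part of $J(\F_p)$ has order at most $256$.
\end{lemma}
\begin{proof}
We have $\#J(\F_p)=\#E_1(\F_p)\cdot\#E_2(\F_p)$. If $p\equiv2\pmod 3$, both factors equal $p+1$, which is not divisible by $8$.

If $p\equiv1\pmod3$, then $\#E_i(\F_p)$ is the norm of $\pi_i-1$, for some $\pi_i\in\Z[\zeta_3]$ of norm $p$. Since $p\not\equiv1\pmod 8$, the element $\pi_i-1$ is not divisible by $8$. As $2$ is inert in $\Z[\zeta_3]$, the $2$-part of its norm is at most $16$.
\end{proof}

\begin{prop}\label{prop:Q_unobstructed}
The set $X(\A_\Q)^{\Br(X)[2^\infty]}$ is not empty.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:criterion} with $d=2$ and the base class of Lemma \ref{lemma:packet}. At the real place and at the primes $p\equiv\pm1\pmod8$, which include $\ell$, the point $(0,\sqrt2)$ is defined locally. At the primes $p<3\cdot10^5$, the integer $a$ is a square in $\Q_p$ by \eqref{eq:ell}, so the points at infinity are defined locally. In all these cases, condition \ref{it:torsion} holds.

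Every other prime $p$ is of good reduction and is covered by Lemma \ref{lemma:cm}. It satisfies $p>3\cdot 10^5>4\cdot257^2$, so condition \ref{it:small} holds.
\end{proof}

\subsection{An obstruction of order 3}
The function
\begin{equation*}
h=\frac{y+\sqrt2}{y-\sqrt2}\in F(X)
\end{equation*}
has divisor $6(0,-\sqrt2)-6(0,\sqrt2)$. Since this is divisible by $3$, the cyclic algebra $(\psi,h)$ has no residues and lies in $\Br(X_F)$. Let
\begin{equation*}
\alpha=\Cor_{F/\Q}(\psi,h)\in\Br(X).
\end{equation*}
This class is killed by $3$.

\begin{prop}\label{prop:Q_obstructed}
For every place $v$ of $\Q$ and every $P\in X(\Q_v)$, the invariant $\inv_v\alpha(P)$ is non-zero if and only if $v=\ell$.
\end{prop}
\begin{proof}
The invariant vanishes at the real place, since $3\alpha=0$. Let $v=p$ be a prime. By continuity, we may assume that $P=(x,y)$ is an affine point with $x\neq0$. Then $h(P)\in(F\otimes\Q_p)^\times$ has norm $1$, and
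\begin{equation}\label{eq:factor}
(y+\sqrt2)(y-\sqrt2)=ax^6.
\end{equation}
We evaluate $\alpha$ with \eqref{eq:unramified} and \eqref{eq:cor}.
\begin{enumerate}
\item Suppose that $p\neq29$ does not split in $F$. Then $h(P)$ is a unit and $\psi$ is unramified at $p$, so the invariant is zero.
\item Suppose that $p=29$. Then $\ord_p(ax^6)\equiv2\pmod6$, so this valuation is not zero. It is not positive either, since $2$ is not a square modulo $29$. Hence $\ord_p(y)<0$ and $h(P)\equiv1\pmod{29}$. So $h(P)$ is a cube, and the invariant is zero.
\item Suppose that $p\neq\ell$ splits in $F$, and let $\mathfrak p$ be a prime above it. If $\ord_p(y)<0$, then $h(P)$ is a unit at $\mathfrak p$. Otherwise, the two factors on the left of \eqref{eq:factor} are integral and differ by a unit, so one of them is a unit, and $\ord_{\mathfrak p}h(P)=\pm6\ord_p(x)$. In both cases the invariant is zero.
\item Suppose that $p=\ell$, with primes $\mathfrak l$ and $\bar{\mathfrak l}$ above it. If $\ord_\ell(x)$ were negative, then $\ord_\ell(y^2)$ would be odd. So $x$ and $y$ are integral, and as in the previous case
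\begin{equation*}
\ord_{\mathfrak l}h(P)=-\ord_{\bar{\mathfrak l}}h(P)=\pm(1+6\ord_\ell(x)).
\end{equation*}
By \eqref{eq:anti}, the invariant is $\pm2\psi(\mathfrak l)$. This is non-zero by \eqref{eq:ell}.\qedhere
\end{enumerate}
\end{proof}

Propositions \ref{prop:Q_unobstructed} and \ref{prop:Q_obstructed} prove Theorem \ref{thm:Q}.

\subsection{Odd primes}
It remains to deduce Corollary \ref{cor:Q}. For odd primes, we apply the idea of \cite{CVV} to a family of bielliptic curves.

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Powers of $2$ are excluded by Theorem \ref{thm:Q}. For a squarefree integer $t\neq1$, consider
\begin{equation*}
Y_t\colon y^2=t(x^2-13)(x^2-17)(x^2-221).
\end{equation*}
The sextic has a root in every completion of $\Q$, so there is an adelic point $(P_v)_v$ made of Weierstrass points. Each $2P_v$ is linearly equivalent to a fixed canonical divisor defined over $\Q$. As in the proof of Theorem \ref{thm:criterion}, it follows that $2\sum_v\inv_v\beta(P_v)=0$ for all $\beta\in\Br(Y_t)$. So $(P_v)_v$ is orthogonal to all classes of odd order.

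The curve $Y_t$ covers the elliptic curve
\begin{equation*}
E^{(t)}\colon y^2=t(u-13)(u-17)(u-221),\qquad u=x^2.
\end{equation*}
These elliptic curves are modular \cite{BCDT}, and $L(E^{(t)},1)\neq0$ for infinitely many $t$ \cite{FH}. For such $t$, the Mordell--Weil and Tate--Shafarevich groups of $E^{(t)}$ are finite \cite{Kol}. Only finitely many quadratic twists of an elliptic curve have a rational torsion point of order greater than $2$, so we can choose $t$ with $E^{(t)}(\Q)=E^{(t)}[2]$. None of $t$, $13$, $17$, $221$ is a square, and hence $Y_t(\Q)=\emptyset$. By \cite[Theorem 8.6]{Sto}, a curve without rational points that maps non-trivially to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups has a Brauer--Manin obstruction. So $Y_t$ satisfies \ref{it:obstructed} and \ref{it:unobstructed} for every odd $d$.
\end{proof}

\end{document}
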